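\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Hilb}{\mathsf{Hilb}^n(\CC^2)}
\newcommand{\Sym}{\mathsf{Sym}^n(\CC^2)}
\newcommand{\FM}{\mathbb{FM}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\cut}{\mathsf{Cut}}
\newcommand{\join}{\mathsf{Join}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dlog}{d\log}
\newcommand{\arm}{\mathrm{arm}}
\newcommand{\leg}{\mathrm{leg}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\col}{col}
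\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The $\mathsf{Hilb}/\mathsf{Sym}$ correspondence via Euler integrals]
{The $\mathsf{Hilb}/\mathsf{Sym}$ correspondence for $\CC^2$:\\
Fourier-Mukai via Euler integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pandharipande and Tseng proved that Iritani's integral structure carries the
Fourier-Mukai equivalence between $\Hilb$ and $\Sym$ to the connection matrix
of the quantum differential equation. Their proof rests on a connection
formula of Okounkov and Pandharipande, which was derived from the
Gromov-Witten/Donaldson-Thomas correspondence for local curves. We prove both
results directly, by solving the differential equation with explicit $n$-fold
integrals and taking two limits.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
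\section{Introduction}

\subsection{Overview}
Let $\T=(\CC^*)^2$ act on $\CC^2$ with tangent weights $t_1,t_2$. The Hilbert
scheme $\Hilb$ and the orbifold $\Sym$ can be compared in two ways. Their
equivariant derived categories are identified by the Fourier-Mukai
transformation $\FM$ of Bridgeland, King, and Reid \cite{bkr}. Their quantum
cohomologies are identified by analytic continuation from $q=0$ to $q=-1$
\cite{bg}, and transporting solutions of the quantum differential equation
along this path gives an operator $\sK$. As predicted by Iritani \cite{i},
the two comparisons agree. This is the main theorem of Pandharipande and
Tseng \cite{pt}, stated below as Theorem \ref{main}.

The difficulty lies in computing $\sK$. In \cite{pt}, the answer is taken
from \cite[Theorem 4]{op29}. The proof there builds intertwining operators
from the Gromov-Witten and Donaldson-Thomas theories of local curves
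\cite{bp,opdt} and their fully equivariant correspondence \cite{moop}. It
then carries out an asymptotic analysis of Levinson type, which needs a
further geometric vanishing result. The possibility of a more direct argument
is raised in \cite[Section 1.1]{op29}. Later work such as \cite{s} quotes the
formula, and we know of no second proof.

The proof given here starts from the explicit differential equation and uses
no curve counting. We attach an integral solution to each partition $\mu$. At
$q=-1$, its value is the complete symmetric function $h_\mu$, up to Gamma
factors. At $q=0$, its leading term is a multiple of the Jack function
$J_\mu$. Together with the symmetry $t_1\leftrightarrow t_2$, these two facts
determine $\sK$ up to one scalar for each partition. Hadamard's factorization
theorem fixes the scalars. Besides textbook facts about symmetric functions
and fixed points, we quote only Haiman's description of $\FM$, which is also
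used in \cite{pt} and does not involve $\sK$.

\subsection{The connection matrix}
We identify $H^*_\T(\Hilb)$ with symmetric functions of degree $n$, so that
the Nakajima basis element $|\mu\rangle$ is $p_\mu/\mathfrak z(\mu)$ with
$\mathfrak z(\mu)=|\mathrm{Aut}(\mu)|\prod_r\mu_r$. Put $Q=-q$, and for $k>0$ put
$$\alpha_{-k}=p_k\,,\qquad \alpha_k=k\frac{\partial}{\partial p_k}\,,\qquad
\beta_k=\frac k2\,\frac{1+Q^k}{1-Q^k}-\frac12\,\frac{1+Q}{1-Q}\,.$$
Each $\beta_k$ is regular on $0\le Q\le1$, and $\beta_1=0$. With all indices
positive, let
$$\sB=\sum_k\beta_k\,\alpha_{-k}\alpha_k\,,\qquad
\cut=\frac12\sum_{k,l}\alpha_{-k}\alpha_{-l}\alpha_{k+l}\,,\qquad
\join=\frac12\sum_{k,l}\alpha_{-k-l}\alpha_k\alpha_l\,.$$
The quantum differential equation of $\Hilb$ is \cite{op}
$$zq\frac{d\Phi}{dq}=\sM_D\Phi\,,\qquad
\sM_D=-(t_1+t_2)\,\sB+t_1t_2\,\cut-\join\,.$$
It has a unique fundamental solution of the form
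$(\mathrm{Id}+O(q))\,q^{\sM_D(0)/z}$. As in \cite[Section 2.2]{pt}, $\sK$ is
the value of this solution at $q=-1$, reached along the negative real axis.
The branch is that of \cite{op29}: $\log(-1)=-\pi\ii$, where $\ii=\sqrt{-1}$.

Theorem \ref{main} involves $\sK|_{z\mapsto-z}$, so we change the sign of $z$
and rescale. Let $t_1^\ell$ be the substitution $p_k\mapsto t_1p_k$, and set
$$a=\frac{t_1}z\,,\qquad b=-\frac{t_2}z\,,\qquad
\sM=-\frac1z\,t_1^{-\ell}\,\sM_D\,t_1^{\ell}=(a-b)\,\sB+a\,\join+b\,\cut\,.$$
Let $\sS(Q)\,Q^{\sM(0)}$, with $\sS$ a power series and $\sS(0)=\mathrm{Id}$,
be the fundamental solution of
\begin{equation}\label{qde}
Q\frac{d\Phi}{dQ}=\sM\,\Phi\,.
\end{equation}

Write $J_\lambda$ for the integral Jack function with parameter $a/b$,
$P_\lambda$ for the monic Macdonald function, and $\omega$ for the involution
$p_k\mapsto(-1)^{k-1}p_k$, see \cite{mac}. For a box of $\lambda$, let
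$$w^+=(\arm+1)\,a+\leg\cdot b\,,\qquad w^-=\arm\cdot a+(\leg+1)\,b\,.$$
Finally, let $\sG$ be the substitution
$p_k\mapsto \dfrac{k^{-ka}\,\Gamma(ka)}{k^{-kb}\,\Gamma(kb)}\,p_k$, and define
$$R_\lambda=\omega P_{\lambda'}(e^{2\pi\ii b},e^{2\pi\ii a})\,,\qquad
Z_\lambda=b^{-n}\prod_{\square\in\lambda}\frac{\Gamma(1+w^-)}{\Gamma(w^+)}\cdot
\sG R_\lambda\,.$$
In this normalization, the connection formula reads as follows.

\begin{thm}[Okounkov-Pandharipande]\label{connection}
For every partition $\lambda$ of $n$, we have $\sS(1)J_\lambda=Z_\lambda$.
\end{thm}

\subsection{Fourier-Mukai}
The components $I_\mu$ of the inertia stack of $\Sym$ are indexed by cycle
types, and $I_\mu$ has age $n-\ell(\mu)$. We write $[I_\mu]$ as
$p_\mu/\mathfrak z(\mu)$. The isomorphism $\mathsf C$ from $H^*_\T(\Hilb)$ to
$H^*_\T(I\Sym)$ is the substitution $p_k\mapsto\ii^{k-1}p_k$.

For $\mathcal X$ equal to either space, Iritani's integral structure is the map
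\begin{gather*}
\Psi^{\mathcal X}:K_\T(\mathcal X)\to\widetilde{\mathcal H}^{\mathcal X}
=H^*_\T(I\mathcal X)\otimes_{\CC[t_1,t_2]}\CC(t_1,t_2)[[\log z]]((z^{-1}))\,,\\
\Psi^{\mathcal X}(E)=z^{\,n-\deg_{\mathrm{CR}}/2}\,z^{c_1^\T(\mathcal X)}
\Big(\Gamma_{\mathcal X}\cup(2\pi\ii)^{\deg_0/2}\,\widetilde{\mathrm{ch}}(E)\Big).
\end{gather*}
Here $\deg_0$ and $\deg_{\mathrm{CR}}$ are the ordinary and age-shifted
degrees, with $t_1,t_2$ of degree $2$, and $\widetilde{\mathrm{ch}}$ is the
orbifold Chern character. The class $\Gamma_{\mathcal X}$ is the product of
$\Gamma(1-f+\delta)$ over the Chern roots $\delta$ of the
$e^{2\pi\ii f}$-eigenbundles of $T\mathcal X$, for $0\le f<1$. For both
spaces, $c_1^\T(\mathcal X)=n(t_1+t_2)$.

\begin{thm}[Pandharipande-Tseng]\label{main}
For every $n$, the square below commutes.
$$\xymatrix@C=5em{
K_\T(\Hilb)\ar[r]^{\FM}\ar[d]_{\Psi^{\mathrm{Hilb}}}&
K_\T(\Sym)\ar[d]^{\Psi^{\mathrm{Sym}}}\\
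\widetilde{\mathcal H}^{\mathrm{Hilb}}\ar[r]^{\mathsf C\sK|_{z\mapsto-z}}&
\widetilde{\mathcal H}^{\mathrm{Sym}}}$$
\end{thm}

\subsection{Earlier work}
Euler integrals have been used to prove Iritani's conjecture for surface
singularities of types A and D \cite{bcr,bm}. Deriving differential equations
from logarithmic forms on a hyperplane arrangement is the method of Aomoto
and of Schechtman and Varchenko \cite{sv}. Our weight function is of the kind
which three-dimensional mirror symmetry attaches to the integrals of
\cite{ao}, compare \cite{smv} for Grassmannians. Its two-body factor occurs
in the matrix model of \cite{k}, and the matrix $L$ below is a
Ruijsenaars-Schneider Lax matrix \cite{rs}, with its familiar rank one
property. At $Q=0$, the integrals become Selberg integrals of the type found
in \cite{amos,w}, but we do not need to evaluate them.

The idea of ordering solutions by their growth at $q=0$ is from \cite{op29}.
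The use of two opposite triangularities follows the characterization of
Macdonald polynomials in \cite{h}. Section \ref{sides} is a condensed form of
the calculation in \cite[Section 4]{pt}. We have not found the solutions
\eqref{Phi} or their limits in the literature.

\section{Quantum differential equations}

\subsection{Series solutions}
Let $\sn(\lambda)=\sum_r(r-1)\lambda_r$, and let $\le$ be the dominance order.
We use the following standard properties of Jack functions
\cite[VI.10]{mac}, \cite[Section 2]{op29}. First,
$$\sM(0)J_\lambda=c_\lambda J_\lambda\,,\qquad
c_\lambda=a\,\sn(\lambda')-b\,\sn(\lambda)\,.$$
Second, the coefficient $[p_1^n]J_\lambda$ is $1$. Third, for $a/b>0$, the
$J_\nu$ with $\nu\le\lambda$ form a basis of $\Span\{m_\nu:\nu\le\lambda\}$.

Both sides of Theorem \ref{connection} are series in $1/z$ with coefficients
rational in $t_1,t_2$. To prove it, we may therefore fix real numbers
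$t_1>0>t_2$ and regard
$$\zeta=1/z$$
as a complex variable. Then $J_\lambda$ is constant, while
$a,b,w^\pm,c_\lambda,\sM$ are proportional to $\zeta$. Write
$\lambda\prec\mu$ if $c_\lambda<c_\mu$ for $\zeta>0$. Note that
$\lambda<\mu$ implies $\lambda\prec\mu$.

Call $\zeta$ {\em resonant} if some $c_\lambda-c_\mu$ is a nonzero integer.
The resonant values form a discrete subset of $\RR\setminus\{0\}$. By the
Frobenius method, $\sS(1)$ is holomorphic in $\zeta$ away from them. The
equation $Q\,d\sS/dQ=\sM\sS-\sS\sM(0)$ gives
$$\det\sS(1)=e^{\tr\mathsf I}\,,\qquad
\sS(1)=\mathrm{Id}+\mathsf I+O(\zeta^2)\,,\qquad\text{where}\quad
\mathsf I=\int_0^1\big(\sM(Q)-\sM(0)\big)\frac{dQ}Q\,.$$
In particular, $\det\sS(1)$ is entire and has no zeros. Since $\mathsf I$ is
diagonal in the basis $p_\mu$ and kills $p_1^n$,
\begin{equation}\label{firstorder}
[p_1^n]\,\sS(1)J_\lambda=1+O(\zeta^2)\,.
\end{equation}

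\subsection{A logarithmic form}
For variables $y_1,\dots,y_n$, define
$$\Delta_{ij}=\frac{(y_i-Qy_j)(Qy_i-y_j)}{Q\,(y_i-y_j)^2}\,,\qquad
W=\prod_ie^{-y_i}y_i^a\,\prod_{i<j}\Delta_{ij}^b\,,\qquad
L_{ij}=\frac{y_i}{y_i-Qy_j}\,.$$
For $\sigma\in S_n$, let $p_\sigma$ be the power sum of its cycle type, and
let $(\sigma y)_i=y_{\sigma i}$. On the space with coordinates $(Q,y)$,
consider the closed $n$-forms
$$\eta_\sigma=\bigwedge_{i=1}^n\dlog u_i\,,\quad\text{where}\quad
u_i=\frac{y_i-Qy_{\sigma i}}{1-Q}\,,\qquad\text{and}\qquad
\Omega=\sum_\sigma\sgn(\sigma)\,p_\sigma\,\eta_\sigma\,.$$
For fixed $Q$, we have $\Omega=F\,\dlog y_1\wedge\dots\wedge\dlog y_n$, where
\begin{equation}\label{F}
F=\sum_\sigma\sgn(\sigma)\,p_\sigma\det(1-Q\sigma)\prod_iL_{i,\sigma i}\,.
\end{equation}
A $k$-cycle contributes $1-Q^k$ to the determinant. Both $W$ and $F$ are
symmetric in the $y_i$.

\begin{prop}\label{form}
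We have $d(W\Omega)=\dlog Q\wedge\sM\,(W\Omega)$.
\end{prop}

\begin{proof}
Put $x_i=y_i/(1-Q)$, and consider the Cauchy product
$$\Pi=\frac{\prod_{i<j}(x_i-x_j)(Qx_i-Qx_j)}{\prod_{i,j}(x_i-Qx_j)}
=\pm\prod_iy_i^{-1}\prod_{i<j}\Delta_{ij}^{-1}\,.$$
Then $\dlog W=-\sum_idy_i-b\,\dlog\Pi+(a-b)\sum_i\dlog y_i$. The first term
wedges to zero with each $\eta_\sigma$, since $\sum_iy_i=\sum_iu_i$. So it
suffices to prove
\begin{align}
-\dlog\Pi\wedge\Omega&=\dlog Q\wedge(\cut+\join)\,\Omega\,,\label{idA}\\
\textstyle\sum_i\dlog y_i\wedge\Omega&=\dlog Q\wedge(\sB+\join)\,\Omega\,.\label{idB}
\end{align}

\noindent{\em Proof of \eqref{idA}.} Fix $\sigma$ and $i<j$, and set
$$v=x_i-x_j\,,\quad v'=Q(x_{\sigma i}-x_{\sigma j})\,,\quad
\tilde u_i=x_i-Qx_{\sigma j}\,,\quad\tilde u_j=x_j-Qx_{\sigma i}\,,\quad
\chi_{ij}=\frac{vv'}{\tilde u_i\tilde u_j}\,.$$
We have $\tilde u_i=u_j+v=u_i+v'$, $\tilde u_j=u_i-v=u_j-v'$, and
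$vv'+\tilde u_i\tilde u_j=u_iu_j$. It follows that
$$\dlog\chi_{ij}\wedge\dlog u_i\wedge\dlog u_j
=\dlog(v'/v)\wedge\dlog\tilde u_i\wedge\dlog\tilde u_j\,,$$
as both sides equal
$\frac{v+v'}{vv'\tilde u_i\tilde u_j}\,dv\wedge du_i\wedge du_j$.
Now $\Pi=\pm\prod_{i<j}\chi_{ij}/\prod_iu_i$. Writing
$f_{ij}=\dlog(x_i-x_j)$, we obtain
$$\dlog\Pi\wedge\eta_\sigma=
\sum_{i<j}(\dlog Q+f_{\sigma i,\sigma j}-f_{ij})\wedge\eta_{\sigma(ij)}\,.$$
Sum over $\sigma$ and substitute $\tau=\sigma(ij)$:
$$-\dlog\Pi\wedge\Omega=\sum_\tau\sgn(\tau)\sum_{i<j}p_{\tau(ij)}\,
(\dlog Q+f_{\tau i,\tau j}-f_{ij})\wedge\eta_\tau\,.$$
For each $\tau$, the $f$-terms cancel, because $\tau(ij)$ is conjugate to
$\tau(\tau i\ \tau j)$. A transposition either cuts one cycle or joins two,
so $\sum_{i<j}p_{\tau(ij)}=(\cut+\join)\,p_\tau$. This proves \eqref{idA}.

\vspace{5pt}
\noindent{\em Proof of \eqref{idB}.} Wedging with $\eta_\sigma$ amounts to
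differentiating at fixed $u$. From $y=(1-Q)(1-Q\sigma)^{-1}u$, we find for
$i$ in a $k$-cycle of $\sigma$ that
\begin{equation}\label{dy}
Q\frac{\partial\log y_i}{\partial Q}\Big|_u
=\frac1{1-Q^k}\sum_{m=0}^{k-1}Q^m\frac{y_{\sigma^mi}}{y_i}-\frac1{1-Q}\,.
\end{equation}
We must show that inserting the sum over $i$ of \eqref{dy} into each term of
\eqref{F} produces $(\sB+\join)F$.

Take commuting variables $\xi_i$ with $\xi_i^2=0$, and set
$$X_{ij}=\xi_iL_{ij}\,,\qquad\widetilde X_{ij}=Q\frac{y_j}{y_i}X_{ij}=X_{ij}-\xi_i\,,
\qquad A_k=\tr X^k-\tr\widetilde X^k=(1-Q^k)\tr X^k.$$
Since $\frac1k\tr X^k$ is a sum over $k$-cycles, $F$ is the coefficient of
$\xi_1\cdots\xi_n$ in
$$V=\exp\Big(\sum_k(-1)^{k-1}A_k\,p_k/k\Big).$$
The insertion replaces $V$ by $\sum_k(-1)^{k-1}B_k\,p_k\,V$, where
$$B_k=\sum_{m=0}^{k-1}\tr(\widetilde X^mX^{k-m})-\frac{A_k}{1-Q}\,.$$
The matrix $X-\widetilde X$ is a column times a row. Hence so is
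$E=(1-tX)^{-1}-(1-t\widetilde X)^{-1}$, and $\tr(E^2)=(\tr E)^2$. The
coefficient of $t^k$ in this identity is
$$(k+1)(1+Q^k)\tr X^k-2\sum_{m=0}^k\tr(\widetilde X^mX^{k-m})=\sum_{l+m=k}A_lA_m\,,$$
which rearranges to $B_k=\beta_kA_k-\frac12\sum_{l+m=k}A_lA_m$. Because
$\alpha_kV=(-1)^{k-1}A_kV$, we conclude that
$\sum_k(-1)^{k-1}B_k\,p_k\,V=(\sB+\join)V$.
\end{proof}

\subsection{Integral solutions}
Let $a,b\ge2$ be real, and let $Q=e^{-\epsilon}$ with $\epsilon>0$. Given a
partition $\mu$ of $n$, index the variables by the boxes of $\mu$. Choose
distinct angles $\theta_r\in[0,\pi/3)$, one for each row, and put
$$y_i=e^{s_i+\ii\theta_r}\qquad\text{for $i$ in row $r$}\,.$$
Let $\gamma_\mu$ be the set of $s\in\RR^n$ such that $|s_i-s_j|>\epsilon$
whenever $i\ne j$ lie in the same row. The formula
$$\Delta_{ij}=1-\frac{Q+Q^{-1}-2}{\rho+\rho^{-1}-2}\,,\qquad\rho=y_j/y_i\,,$$
shows that on $\gamma_\mu$ we have $0<\Delta_{ij}<1$ within a row, and
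$\Delta_{ij}\notin(-\infty,0]$ between rows. We may thus use principal
branches for all powers in $W$. Define
\begin{equation}\label{Phi}
\Phi_\mu(Q)=\frac1{\prod_r\mu_r!}\int_{\gamma_\mu}W\Omega
=\frac1{\prod_r\mu_r!}\int_{\gamma_\mu}WF\,ds\,.
\end{equation}
One estimate controls both the convergence and the two limits. The constants
implied by $\lesssim$ are independent of $Q$ and $s$.

\begin{lem}\label{bound}
On $\gamma_\mu$, we have $\prod_{i<j}|\Delta_{ij}|\lesssim Q^{-\sn(\mu)}$ and,
for every $\sigma$,
$$\Big|W\prod_iL_{i,\sigma i}\Big|\lesssim Q^{-b\,\sn(\mu)}
\prod_i|y_i|^ae^{-|y_i|/2}\Big(1+\frac1{\epsilon+|s_i-s_{\sigma i}|}\Big).$$
The same bound holds if some of the factors $L_{i,\sigma i}$ are omitted.
\end{lem}

\begin{proof}
In terms of $\rho$, we have $\Delta_{ij}=(1-Q\rho)(1-\rho/Q)/(1-\rho)^2$ and
$L_{ij}=1/(1-Q\rho)$.

Let $i,j$ lie in different rows. Then $\rho$ and $Q\rho$ lie on a fixed ray
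which misses $1$, so $|L_{ij}|\lesssim1$. Taking $|\rho|\le1$ by symmetry,
we get $|\Delta_{ij}|\lesssim\max(1,|\rho|/Q)$. The logarithm of this maximum
is the length of $[s_i,s_i+\epsilon]\cap[s_j,s_j+\epsilon]$. The intervals
belonging to one row are disjoint, so rows $r<r'$ overlap in total length at
most $\epsilon\mu_{r'}$. Hence the product of the $|\Delta_{ij}|$ between
rows is $\lesssim Q^{-\sn(\mu)}$.

Let $i\ne j$ lie in the same row. Then $0<\rho<Q$ or $\rho>1/Q$. In both
cases $|1-\rho/Q|\le|1-\rho^2|$, so
$$|\Delta_{ij}L_{ij}|\le\frac{1+\rho}{|1-\rho|}\le1+\frac2{|s_i-s_j|}
\le1+\frac4{\epsilon+|s_i-s_j|}\,.$$
As $\Delta_{ij}^b\le\Delta_{ij}^2\le1$, one factor $\Delta_{ij}$ is available
for each of $L_{ij}$ and $L_{ji}$. Finally, $L_{ii}\le1+1/\epsilon$ and
$\re y_i\ge|y_i|/2$.
\end{proof}

The coefficients of $\dlog u_i$ in the coordinates $(Q,s)$ are affine in
$L_{i,\sigma i}$. By Lemma \ref{bound}, $W\Omega$ therefore decays
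exponentially as $|s|\to\infty$, locally uniformly in $Q$. It vanishes on the
faces of $\gamma_\mu$, where $W$ has a zero of order $b$ and $\Omega$ has at
most a simple pole. By Stokes' theorem and Proposition \ref{form},
{\em $\Phi_\mu$ is a solution of \eqref{qde}}. In particular, it extends to
$Q=1$.

\section{The two limits}

\subsection{The large radius point}

\begin{prop}\label{atzero}
For real $a,b\ge2$, we have $\Phi_\mu=O(Q^{c_\mu})$ as $Q\to0$. If $\zeta$ is
also nonresonant, then
$$\sS(1)^{-1}\Phi_\mu(1)\in N_\mu J_\mu+\Span\{J_\lambda:\lambda\succ\mu\}\,.$$
Here $N_\mu(\zeta)$ is holomorphic on the whole half-plane $\re\zeta>0$,
where for some constant $C$,
\begin{equation}\label{growth}
\log|N_\mu|\le C(1+|\zeta|)^{3/2}+n\log^+\frac1{|\re\zeta|}\,.
\end{equation}
\end{prop}

\begin{proof}
By symmetry, we may drop the factorials in \eqref{Phi} and require $s_i$ to
decrease along each row. Substitute $y_i=Q^{\col(i)-1}x_i$, where $\col(i)$
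is the column of the box $i$. The domain becomes a fixed region $\gamma^0$,
on which $|x_i|$ decreases along rows.

As $Q\to0$, we have $Q\Delta_{ij}\to-x_ix_j/(x_i-x_j)^2$ for each of the
$\sn(\mu)$ pairs in a common column. If $\col(j)=\col(i)+1$, then
$\Delta_{ij}\to1-x_j/x_i$. For more distant columns, $\Delta_{ij}\to1$. Call
these limits $\Delta^0_{ij}$. None of them lies in $(-\infty,0]$, so
$$Q^{-c_\mu}W\ \to\ W^0=\prod_{\col(i)=1}e^{-x_i}\,\prod_ix_i^a\,
\prod_{i<j}(\Delta^0_{ij})^b\,.$$
The matrix $L$ has a finite limit $L^0$, with $L^0_{ij}=1$ whenever
$\col(j)\ge\col(i)$. By Lemma \ref{bound}, $Q^{-c_\mu}WF$ is dominated for
$\epsilon\ge1$ by a multiple of the integrand of
\begin{equation}\label{majorant}
\int_{\gamma^0}\prod_{\col(i)=1}e^{-|x_i|/2}\,\prod_i|x_i|^a\,ds
=a^{-n}\prod_r\frac{2^{a\mu_r}\,\Gamma(1+a\mu_r)}{\mu_r!}\,.
\end{equation}
Therefore
$$Q^{-c_\mu}\Phi_\mu\ \to\ \phi=\int_{\gamma^0}W^0F^0\,ds\,,\qquad
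F^0=\sum_\sigma\sgn(\sigma)\,p_\sigma\prod_iL^0_{i,\sigma i}\,.$$

We claim that $F^0\in\Span\{m_\nu:\nu\le\mu\}$. The monomials of $p_\sigma$
correspond to colorings of the boxes which are constant on cycles. So the
coefficient of $m_\nu$ in $F^0$ is a sum of products of principal minors
$\prod_k\det L^0_{S_k}$, over decompositions of the boxes into sets $S_k$ of
sizes $\nu_k$. Write $L^0_S$ as the all-ones matrix plus a matrix $H$, so
that $H_{ij}=0$ unless $\col(j)<\col(i)$. If $S$ has two boxes in one column,
then $H^{|S|-1}=0$. Hence $H$ has rank at most $|S|-2$, and $\det L^0_S=0$.
In a nonzero term, each $S_k$ thus meets each column at most once, and
$$\nu_1+\dots+\nu_k\le\sum_j\min(k,\mu'_j)=\mu_1+\dots+\mu_k\,.$$
This proves the claim.

Now write $\Phi_\mu=\sS(Q)\sum_\lambda\phi_\lambda Q^{c_\lambda}J_\lambda$
with constants $\phi_\lambda$. The existence of the limit forces
$\phi_\lambda=0$ for $\lambda\prec\mu$, and gives
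$\phi=\sum_{c_\lambda=c_\mu}\phi_\lambda J_\lambda$. By the claim, only
$\lambda\le\mu$ can occur in $\phi$, hence only $\lambda=\mu$. So
$\phi=N_\mu J_\mu$, where
$$N_\mu=[p_1^n]\,\phi=\int_{\gamma^0}W^0\,ds\,.$$
The arguments of the $x_i$ and $\Delta^0_{ij}$ are bounded, and so is
$\prod|\Delta^0_{ij}|$ by Lemma \ref{bound}. For complex $\zeta$ with
$\re\zeta>0$, the last integral is therefore dominated by $e^{C|\zeta|}$
times \eqref{majorant}, with $\re a$ in place of $a$. Holomorphy and
\eqref{growth} follow.
\end{proof}

\subsection{The orbifold point}

\begin{prop}\label{atone}
For real $a,b\ge2$, we have $\Phi_\mu(1)=\Gamma(b)^n\,\sG h_\mu$.
\end{prop}

\begin{proof}
Consider the term of \eqref{F} indexed by $\sigma$. Choose a base box in
each cycle $c$ of $\sigma$, and write $s_i=s_c+\epsilon v_i$ for $i\in c$,
with $v_i=0$ at the base box. Then
$$W\det(1-Q\sigma)\prod_iL_{i,\sigma i}\,ds
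=W\,\prod_c\frac{1-Q^{|c|}}\epsilon\,\prod_i\epsilon L_{i,\sigma i}\
\prod_cds_c\ dv\,.$$
We have $|y_i|^ae^{-|y_i|/2}\lesssim e^{-2|s_i|}$ and
$$\epsilon\Big(1+\frac1{\epsilon+|s_i-s_{\sigma i}|}\Big)
=\frac{1+\epsilon+|s_i-s_{\sigma i}|}{1+|v_i-v_{\sigma i}|}\,.$$
By Lemma \ref{bound}, the integrand is thus
$\lesssim\prod_ce^{-|s_c|}\prod_ig_i$ for $\epsilon\le1$, where
$g_i=(1+|v_i-v_{\sigma i}|)^{-1}$. This majorant is integrable. Indeed, on a
cycle of length $k\ge2$ we have
$\prod_ig_i\le\sum_j\prod_{i\ne j}g_i^{k/(k-1)}$, and any $k-1$ of the
differences $v_i-v_{\sigma i}$ can serve as coordinates.

We may therefore let $\epsilon\to0$ under the integral. If $i$ and $\sigma i$
lie in different rows, then $\epsilon L_{i,\sigma i}\to0$. So only the
row-preserving $\sigma$ survive. For these, almost everywhere,
$$\epsilon L_{i,\sigma i}\to\frac1{1+v_i-v_{\sigma i}}\,,\qquad
\Delta_{ij}\to\begin{cases}1-(v_i-v_j)^{-2}&\text{if $i,j$ lie in one cycle,}\\
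1&\text{otherwise,}\end{cases}$$
and the only constraints left on the domain are $|v_i-v_j|>1$ within each
cycle. The limit is a product over cycles. For a $k$-cycle, the integral over
$s_c$ is $\int e^{-ky}y^{ka}\,dy/y=k^{-ka}\Gamma(ka)$ on any of our rays. The
remaining factor $\kappa_k(b)$, in which we include the sign, depends only on
$k$ and $b$, and $\kappa_1=1$. The average of $p_\sigma$ over the
row-preserving permutations is $h_\mu$. Hence
$$\Phi_\mu(1)=h_\mu\big|_{p_k\mapsto k^{-ka}\Gamma(ka)\,\kappa_k(b)\,p_k}\,.$$

To find $\kappa_k(b)$, take $n=k$, $\mu=(k)$, and $a=b$. Then $\sM$ is
constant, so $\Phi_{(k)}=Q^{\sM}\Phi_{(k)}(1)$. The largest eigenvalue
$c_{(k)}$ of $\sM$ is simple, with eigenvector $J_{(k)}=k!\,h_k$. Since
$\Phi_{(k)}=O(Q^{c_{(k)}})$ by Proposition \ref{atzero}, $\Phi_{(k)}(1)$ is a
multiple of $h_k$. Comparing the coefficients of $p_k$ and $p_1^k$ gives
$k^{-kb}\Gamma(kb)\,\kappa_k(b)=\Gamma(b)^k$.
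\end{proof}

\section{Fourier-Mukai transformation}

\subsection{Haiman's result}
Let $k_\lambda$ be the structure sheaf of the fixed point $\lambda\in\Hilb$.
Haiman proved that $\FM(k_\lambda)$ is a module of finite length, supported
at the origin of $(\CC^2)^n$, whose bigraded Frobenius character is the
modified Macdonald polynomial $\widetilde H_\lambda(T_1,T_2)$, see
\cite[Equation (95)]{h}. Here $T_1,T_2$ are the characters of the coordinate
functions on $\CC^2$. Under $\Psi$, they become
$$T_1=e^{-2\pi\ii a}\,,\qquad T_2=e^{2\pi\ii b}\,.$$

We need the following standard facts \cite[VI.4 and VI.8]{mac}, \cite{h}. The
coefficients of $\widetilde H_\lambda$ are polynomials in $T_1,T_2$, and
$$\widetilde H_\lambda(T_1,T_2)=\widetilde H_{\lambda'}(T_2,T_1)\,,\qquad
\widetilde H_\lambda(1,1)=p_1^n\,,\qquad
P_\lambda(T_1^{-1},T_2^{-1})=P_\lambda(T_1,T_2)\,.$$
The definition of $\widetilde H_{\lambda'}(T_2,T_1)$ in terms of
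$P_{\lambda'}(T_2,T_1^{-1})$ can be written as
\begin{equation}\label{HR}
\widetilde H_\lambda(T_1,T_2)\big|_{p_k\mapsto(1-T_1^k)p_k}
=T_2^{\sn(\lambda)}\prod_{\square\in\lambda}(1-e^{-2\pi\ii w^+})\cdot R_\lambda\,.
\end{equation}
Since $P_{\lambda'}$ is $m_{\lambda'}$ plus lower terms, it lies in
$e_\lambda+\Span\{e_\mu:\mu>\lambda\}$. Hence
\begin{equation}\label{Rh}
R_\lambda\in h_\lambda+\Span\{h_\mu:\mu>\lambda\}\,.
\end{equation}

\subsection{Calculation of the two sides}\label{sides}
In this subsection, $t_1,t_2$ are again indeterminates. The fixed point
$\lambda$ has class $t_2^nt_1^\ell J_\lambda$, and its tangent weights are
$zw^+$ and $-zw^-$ for $\square\in\lambda$, see \cite[Section 2]{op29}. We use
the reflection formula in the form
\begin{equation}\label{reflection}
\Gamma(1-x)(1-e^{2\pi\ii x})=-2\pi\ii\,e^{\pi\ii x}/\Gamma(x)\,.
\end{equation}

By the Koszul resolution,
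$\Psi^{\mathrm{Hilb}}(k_\lambda)=\psi_\lambda\,t_2^nt_1^\ell J_\lambda$, where
$$z^{n-n(a-b)}\,\psi_\lambda=\prod_{w=w^+,-w^-}\Gamma(w)(1-e^{-2\pi\ii w})
=\prod_{\square\in\lambda}2\pi\ii\,e^{\pi\ii w^-}(1-e^{-2\pi\ii w^+})
\frac{\Gamma(w^+)}{\Gamma(1+w^-)}\,.$$
The definition of $\sK$ then gives
\begin{equation}\label{hilbside}
\sK|_{z\mapsto-z}\,\Psi^{\mathrm{Hilb}}(k_\lambda)
=\psi_\lambda\,e^{-\pi\ii c_\lambda}\,t_2^nt_1^\ell\ \sS(1)J_\lambda\,.
\end{equation}

On the orbifold, each $k$-cycle contributes $(1-T_1^k)(1-T_2^k)$ through the
Koszul resolution of the origin. By Gauss' multiplication formula, it
contributes
$$\prod_{j=1}^k\Gamma\Big(\frac jk+a\Big)\Gamma\Big(\frac jk-b\Big)
=(2\pi)^{k-1}k^{-1-ka+kb}\,\Gamma(1+ka)\Gamma(1-kb)$$
through the Gamma class. It also contributes $z^{1+k(a-b)}$ through the
powers of $z$, and $(-\ii)^{k-1}$ through $\mathsf C^{-1}$. Multiply these
four factors and apply \eqref{reflection} with $x=kb$. We find that
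$\mathsf C^{-1}\Psi^{\mathrm{Sym}}\FM(k_\lambda)$ is obtained from
$\widetilde H_\lambda$ by the substitution
$$p_k\mapsto\big(-2\pi\ii\,e^{\pi\ii b}z^{a-b}\big)^k\,t_1\,(1-T_1^k)\,\sG p_k\,.$$
By \eqref{HR} and the identity
$\sum_\square w^-=c_\lambda+nb+2b\,\sn(\lambda)$, the result is
\begin{equation}\label{symside}
\mathsf C^{-1}\Psi^{\mathrm{Sym}}\FM(k_\lambda)
=\psi_\lambda\,e^{-\pi\ii c_\lambda}\,t_2^nt_1^\ell\ Z_\lambda\,.
\end{equation}

\subsection{Proof of Theorem \ref{connection}}
Define a matrix $U$ by
$$\sS(1)^{-1}Z_\lambda=\sum_\mu U_{\mu\lambda}J_\mu\,.$$
We must show that $U=\mathrm{Id}$. Exchanging the coordinates of $\CC^2$
swaps $t_1,t_2$ and transposes partitions. This operation preserves $\sM_D$,
$c_\lambda$, $\psi_\lambda$, the fixed point classes, and the left side of
\eqref{symside}. So it preserves $t_2^nt_1^\ell Z_\lambda$, and hence $U$. As
$U$ depends only on $t_1\zeta$ and $t_2\zeta$,
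\begin{equation}\label{symmetry}
U_{\mu\lambda}(t_1,t_2,\zeta)=U_{\mu'\lambda'}(-t_2,-t_1,-\zeta)\,.
\end{equation}
Fix $t_1>0>t_2$. Then $U$ is holomorphic in $\zeta$ outside a discrete subset
of $\RR$. The pair $(-t_2,-t_1)$ satisfies the same inequalities.

\vspace{5pt}
\noindent{\em Step 1: $U$ is diagonal.}
For large nonresonant $\zeta>0$, Propositions \ref{atzero} and \ref{atone} give
\begin{equation}\label{key}
\Gamma(b)^n\,\sS(1)^{-1}\sG h_\lambda\in
N_\lambda J_\lambda+\Span\{J_\mu:\mu\succ\lambda\}\,.
\end{equation}
By \eqref{Rh}, the same holds with $R_\lambda$ in place of $h_\lambda$. So an
off-diagonal entry $U_{\mu\lambda}$ vanishes identically in $\zeta$ unless
$\mu\succ\lambda$, and
\begin{equation}\label{diagonal}
U_{\lambda\lambda}=\frac{N_\lambda}{\Gamma(1+b)^n}
\prod_{\square\in\lambda}\frac{\Gamma(1+w^-)}{\Gamma(w^+)}\,.
\end{equation}
The condition $\mu'\succ\lambda'$ for the pair $(-t_2,-t_1)$ is the condition
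$\mu\prec\lambda$ for the pair $(t_1,t_2)$. By \eqref{symmetry}, all
off-diagonal entries vanish. Thus
$Z_\lambda=U_{\lambda\lambda}\,\sS(1)J_\lambda$.

\vspace{5pt}
\noindent{\em Step 2: $U_{\lambda\lambda}=1+O(\zeta^2)$.}
By definition,
$$[p_1^n]\,Z_\lambda=\prod_{\square\in\lambda}
\frac{\Gamma(1+a)\Gamma(1+w^-)}{\Gamma(1+b)\Gamma(1+w^+)}\cdot
\Big(\prod_{\square\in\lambda}\frac{w^+}a\cdot[p_1^n]\,R_\lambda\Big).$$
The first product is $1+O(\zeta^2)$, because $a+w^-=b+w^+$. The factor in
parentheses tends to $1$ as $\zeta\to0$, by \eqref{HR} and
$\widetilde H_\lambda(1,1)=p_1^n$. It is even in $\zeta$, since
$P_{\lambda'}$ is unchanged when both parameters are inverted. Now compare
with \eqref{firstorder}.

\vspace{5pt}
\noindent{\em Step 3: $U_{\lambda\lambda}$ is entire and has no zeros.}
Taking determinants in \eqref{key} yields
$$\det\big(\Gamma(b)^n\sG\big)=\mathrm{const}\cdot\det\sS(1)\cdot\prod_\lambda N_\lambda\,.$$
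On $\re\zeta>0$, every factor is holomorphic and the left side has no zeros.
So no $N_\lambda$ vanishes there. By \eqref{diagonal}, $U_{\lambda\lambda}$
is holomorphic and nonzero on $\re\zeta>0$. By \eqref{symmetry}, the same
holds on $\re\zeta<0$. At a nonzero imaginary $\zeta$, both
$\sS(1)J_\lambda$ and $Z_\lambda$ are holomorphic and nonzero, the latter by
\eqref{HR} and \eqref{Rh}. Step 2 covers $\zeta=0$.

\vspace{5pt}
\noindent{\em Step 4: $U_{\lambda\lambda}=1$.}
The function $1/\Gamma$ is entire of order $1$, and
$|\Gamma(1+w)|\le\Gamma(1+\re w)$ for $\re w>0$. By \eqref{diagonal} and
\eqref{symmetry}, $\log|U_{\lambda\lambda}|$ therefore satisfies a bound of
the form \eqref{growth} off the imaginary axis. It is harmonic, so its value
at a point is its mean over the unit disk centered there. The means of
$\log^+(1/|\re\zeta|)$ over unit disks are bounded. Hence
$U_{\lambda\lambda}$ has order at most $3/2$. By Hadamard's theorem, an
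entire function of order less than $2$ without zeros has the form
$e^{C_0+C_1\zeta}$. Step 2 then forces $U_{\lambda\lambda}=1$. \qed

\subsection{Proof of Theorem \ref{main}}
By \eqref{hilbside}, \eqref{symside}, and Theorem \ref{connection}, the two
paths around the square agree on every $k_\lambda$. Both are linear over the
representation ring of $\T$, which acts on
$\widetilde{\mathcal H}^{\mathrm{Sym}}$ without torsion through
$T_j\mapsto e^{-2\pi\ii t_j/z}$. By the localization theorem, the $k_\lambda$
span $K_\T(\Hilb)$ over the fraction field of this ring. So the two paths
agree on all of $K_\T(\Hilb)$. \qed

\begin{thebibliography}{99}

\bibitem{ao} M.~Aganagic and A.~Okounkov, {\em Quasimap counts and Bethe
eigenfunctions}, Mosc. Math. J. {\bf 17} (2017).

\bibitem{amos} H.~Awata, Y.~Matsuo, S.~Odake, and J.~Shiraishi, {\em Excited
states of the Calogero-Sutherland model and singular vectors of the $W_N$
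algebra}, Nuclear Phys. B {\bf 449} (1995).

\bibitem{bkr} T.~Bridgeland, A.~King, and M.~Reid, {\em The McKay
correspondence as an equivalence of derived categories}, J. Amer. Math. Soc.
{\bf 14} (2001).

\bibitem{bcr} A.~Brini, R.~Cavalieri, and D.~Ross, {\em Crepant resolutions
and open strings}, J. Reine Angew. Math. {\bf 755} (2019).

\bibitem{bm} A.~Brini and J.~Ma, {\em Integral and higher-genus quantum McKay
correspondence in type D}, arXiv:2610.22359.

\bibitem{bg} J.~Bryan and T.~Graber, {\em The crepant resolution conjecture},
Proc. Sympos. Pure Math. {\bf 80}, Part 1 (2009).

\bibitem{bp} J.~Bryan and R.~Pandharipande, {\em The local Gromov-Witten
theory of curves}, J. Amer. Math. Soc. {\bf 21} (2008).

\bibitem{h} M.~Haiman, {\em Combinatorics, symmetric functions, and Hilbert
schemes}, Current Developments in Mathematics 2002, Int. Press, 2003.

\bibitem{i} H.~Iritani, {\em An integral structure in quantum cohomology and
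mirror symmetry for toric orbifolds}, Adv. Math. {\bf 222} (2009).

\bibitem{k} I.~Kostov, {\em Exact solution of the six-vertex model on a
random lattice}, Nuclear Phys. B {\bf 575} (2000).

\bibitem{mac} I.~G.~Macdonald, {\em Symmetric functions and Hall
polynomials}, second edition, Oxford Univ. Press, 1995.

\bibitem{moop} D.~Maulik, A.~Oblomkov, A.~Okounkov, and R.~Pandharipande,
{\em Gromov-Witten/Donaldson-Thomas correspondence for toric 3-folds},
Invent. Math. {\bf 186} (2011).

\bibitem{op} A.~Okounkov and R.~Pandharipande, {\em Quantum cohomology of the
Hilbert scheme of points in the plane}, Invent. Math. {\bf 179} (2010).

\bibitem{opdt} A.~Okounkov and R.~Pandharipande, {\em The local
Donaldson-Thomas theory of curves}, Geom. Topol. {\bf 14} (2010).

\bibitem{op29} A.~Okounkov and R.~Pandharipande, {\em The quantum
differential equation of the Hilbert scheme of points in the plane},
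Transform. Groups {\bf 15} (2010), arXiv:0906.3587.

\bibitem{pt} R.~Pandharipande and H.-H.~Tseng, {\em The Hilb/Sym
correspondence for $\CC^2$: descendents and Fourier-Mukai}, Math. Ann.
{\bf 375} (2019), arXiv:1807.06969.

\bibitem{rs} S.~Ruijsenaars and H.~Schneider, {\em A new class of integrable
systems and its relation to solitons}, Ann. Physics {\bf 170} (1986).

\bibitem{sv} V.~Schechtman and A.~Varchenko, {\em Arrangements of hyperplanes
and Lie algebra homology}, Invent. Math. {\bf 106} (1991).

\bibitem{s} A.~Smirnov, {\em Quantum differential and difference equations
for $\mathrm{Hilb}^n(\CC^2)$}, arXiv:2102.10726.

\bibitem{smv} A.~Smirnov and A.~Varchenko, {\em The $p$-adic approximations
of vertex functions via 3D-mirror symmetry}, preprint, 2023.

\bibitem{w} S.~O.~Warnaar, {\em A Selberg integral for the Lie algebra
$A_n$}, Acta Math. {\bf 203} (2009).

\end{thebibliography}

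\end{document}
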